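# Stretched-exponential suppression of heating in a periodically driven continuum Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floquet engineering is useful only while the driven system stays cold. On a lattice, this is guaranteed for times exponentially long in the drive frequency $\Omega$. For an interacting Fermi gas in continuous space, where neither momentum nor density is bounded, existing calculations give only a power-law suppression of heating. Here we prove that the suppression is faster than any power for a three-dimensional gas with an analytic, superstable pair potential and an analytic drive. The linear-response absorption per unit volume at frequencies above $\Omega$ is at most $Ce^{-c\sqrt\Omega}$. The bound is uniform in the system size, holds down to zero temperature, and allows any interaction strength, including infinite scattering length. A matching lower bound shows that the exponent $1/2$ is optimal. Beyond linear response, we construct a cold time-periodic state that the exact dynamics follows for times up to $\exp(c\,\Omega^{2/5})$, in volumes up to the same size. The known power law is therefore confined to frequencies at which the range of the interaction is not resolved.

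## I. INTRODUCTION

Periodic driving gives quantum gases access to Hamiltonians that cannot be built from static fields [1]. The price is energy absorption, which limits the lifetime of any state prepared in this way. For spins and fermions on a lattice the problem is well understood. The linear-response heating rate is exponentially small in the drive frequency [2], and an effective Hamiltonian is conserved for exponentially long times [3,4]. These theorems need bounded local energies. For unbounded many-body systems, the available arguments are mostly statistical or semiclassical [5,6].

Shkedrov *et al.* [7] asked when cold prethermal states can exist in continuous space. They drove a unitary Fermi gas with a rotating spin-dependent potential and detected no heating at high frequency. Their lowest-order golden-rule calculation gave a transition rate proportional to $\Omega^{-5/2}$, or an absorbed power proportional to $\Omega^{-3/2}$. The same exponent appears in the exact tail of the spin conductivity for zero-range interactions [8].

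Rigorous tools for the continuum are scarce. The Floquet–Magnus expansion has recently been studied for unbounded operators [9]. Lieb–Robinson bounds, which underlie the volume-uniform estimate of Ref. [2], are known for continuum fermions with ultraviolet-regularized interactions [10]. For ordinary pair potentials they are known only in one dimension [11]. To our knowledge, no superpolynomial bound on heating has been proved for a continuum gas with ordinary pair interactions at positive density.

In this paper we prove such bounds for the microscopic Hamiltonian of Ref. [7] with analytic potentials. We use no ultraviolet regularization of the Hamiltonian and no expansion in the coupling or the density. We show that the lattice law $e^{-c\Omega}$ is replaced by $e^{-c\sqrt\Omega}$, and that this exponent is optimal. We then go beyond linear response and construct a cold prethermal state with a stretched-exponential lifetime.

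The argument combines a bound on nested commutators with a proof that dense regions and fast particles are exponentially rare in equilibrium. Optimizing the number of commutators is the strategy of Refs. [2–4], and it goes back to classical averaging theory [12]. Estimating the remainder in the Gibbs state, rather than in norm, was used for a classical chain by Carati and Maiocchi [13]. Lucas [14] recently combined high-order perturbation theory with the rarity of fast fermions to bound umklapp scattering on a lattice. Our density estimate is a fermionic counterpart of Ruelle's superstability bounds [15], which we derive from the energy–entropy balance inequality [16].

Section II defines the model and the heating rate. Section III states four estimates, which are proved in the appendices. The theorems follow in Sec. IV, and Sec. V discusses their scope.

## II. THEORETICAL MODEL

**Driven Hamiltonian.—** We take spin-$1/2$ fermions on a three-dimensional torus of integer side $L$ and volume $\mathcal V=L^3$. We set $\hbar=1$ and the mass to $1/2$, and the unit of length is of the order of the interaction range. The torus is divided into unit cells $z$ containing $n_z$ particles, and $N=\sum_z n_z$. The Hamiltonian is

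$$H(t)=H+e^{-i\Omega t}F+e^{i\Omega t}F^\dagger, \tag{1}$$

$$H=\sum_i\big[p_i^2+V(x_i)\big]+\sum_{i<j}u(x_i-x_j),\qquad F=\sum_i f(x_i). \tag{2}$$

The pair potential $u$ is real, even and spin independent. The functions $V=V^\dagger$ and $f$ are $2\times2$ spin matrices. We write $T=\sum_ip_i^2$ and $U(t)=H(t)-T$. The rotating-frame Hamiltonian of Ref. [7] has this form, with $V$ the box potential, $\Omega$ the Rabi frequency, and $f\propto\sigma^+$ the residual field gradient.

**Assumptions.—** We make two assumptions, with constants $J,a_1,a_2>0$ and $0<\ell\le1$ that do not depend on $L$.

(i) *Analyticity.* For every multi-index $\gamma$, with $|x|$ the distance on the torus,

$$\|\partial^\gamma V(x)\|,\quad \|\partial^\gamma f(x)\|,\quad (1+|x|)^{6}|\partial^\gamma u(x)|\ \le\ J\,\gamma!\,\ell^{-|\gamma|}. \tag{3}$$

(ii) *Superstability* [15]. For every configuration,

$$\sum_{i\ne j}u(x_i-x_j)\ \ge\ a_1\sum_z n_z^2-a_2N. \tag{4}$$

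A bounded one-body profile smoothed by a Gaussian optical resolution, as in Ref. [7], obeys (3).

Resonant interactions are included. Consider the periodization of $u=u_0(1-x^2/2)e^{-x^2}$. Its Fourier transform, $u_0\pi^{3/2}(2+q^2)e^{-q^2/4}/8$, dominates that of $u_0e^{-x^2}/4$. Hence (4) holds for every $u_0>0$, with $a_1=u_0e^{-3}/4$. The potential is attractive for $|x|>\sqrt2$, so it binds a pair when $u_0$ is large. At the binding threshold the scattering length is infinite.

We fix a chemical potential $\mu$ and some $\beta_0>0$, and allow any inverse temperature $\beta\ge\beta_0$. Positive constants $C,c$ may change from line to line. They depend only on $J,\ell,a_1,a_2,\mu,\beta_0$, and never on $L$, $\beta$ or $\Omega$. We put $r_0=\ell/10$.

At finite $L$, the eigenfunctions used below are smooth, and their Sobolev norms grow polynomially in the energy and in $N$. Equation (4) gives a Gaussian tail in $N$. All the thermal traces that we manipulate therefore converge absolutely.

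**Heating rate.—** Let $\rho_\beta\propto e^{-\beta(H-\mu N)}$ have eigenstates $|a\rangle$ with weights $\rho_a$ and energies $E_a$. The golden-rule power absorbed at drive frequency $\omega$ is

$$\mathcal P(\omega)=2\pi\omega\sum_{a,b}(\rho_a-\rho_b)\,|\langle b|F|a\rangle|^2\,\delta(E_b-E_a-\omega). \tag{5}$$

This expression is exact in the interaction. Negative $\omega$ describes the opposite sense of rotation. Since $F$ conserves $N$, every term is nonnegative. As in Ref. [2], $\mathcal P$ is a sum of delta functions, so we bound its integrals. Inserting eigenstates gives the sum rules

$$M_m\equiv\int\omega^m\mathcal P(\omega)\,d\omega=2\pi\big\langle[F^\dagger,\mathrm{ad}_H^{\,m+1}F]\big\rangle, \tag{6}$$

where $\mathrm{ad}_HF=[H,F]$. The right-hand side is a connected commutator. This will give a bound proportional to the volume without a Lieb–Robinson estimate.

## III. METHOD

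**Nested commutators.—** Let $\Psi(x)$ be the two-component field operator. For $X=(x_1,\dots,x_j)$, put $\Psi(X)=\Psi(x_j)\cdots\Psi(x_1)$. We work with finite sums

$$A=\sum_{j\ge1}\int dX\,\Psi(X)^\dagger A_j\Psi(X),\qquad A_j=\sum_\alpha A_{j\alpha}(X)\,p^\alpha . \tag{7}$$

Here $p=-i\partial_X$, the multi-index $\alpha=(\alpha_1,\dots,\alpha_j)$ has $3j$ components, and $A_{j\alpha}$ is a matrix on $j$ spins. We call $(A_j)$ a symbol of $A$.

The size of a coefficient $G(X)$ is measured with one particle held in a fixed cell:

$$|G|=\max_{l}\ \max_{z_l}\sum_{z_{l'}:\,l'\ne l}\ \sup_{X\in z_1\times\dots\times z_j}\|G(X)\|. \tag{8}$$

For a symbol we define

$$\|A\|_{r,s}=\sum_{j,\alpha,\gamma}s^{|\alpha|+2(j-1)}\frac{r^{|\gamma|}}{\gamma!}\,|\partial^\gamma A_{j\alpha}|,\qquad \|A\|_s=\|A\|_{r_0,s}. \tag{9}$$

Each momentum thus carries a weight $s$, and each additional particle a weight $s^2$.

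**Lemma 1.** Let $n\ge1$ and $A=[X_n,[\dots,[X_1,X_0]]]$. Suppose that $X_0$ is $F$ or $F^\dagger$, and that every other $X_i$ is one of $T$, $H$, $H(t_i)$, $F^\dagger$. Then $A$ has a symbol with $j\le n+1$ and $|\alpha|\le n$, and

$$\|A\|_s\le(Cns)^n\qquad\text{for all } s\ge n/r_0. \tag{10}$$

**Momentum cutoff.—** The effective Hamiltonian will be built from truncated symbols. Fix a smooth function $0\le\chi\le1$ that equals one for $|k|_\infty\le1$ and vanishes for $|k|_\infty\ge2$. For $P\ge1$, let $\chi_P=\chi(p/P)$. We denote by $A^P$ the result of replacing $\Psi$ by $\chi_P\Psi$ in the normal-ordered form (7). This linear operation preserves adjoints and commutes with $[T,\cdot\,]$.

Let $k_{\max}=\max_i|p_i|_\infty$, and let $\Pi_R$ project onto $k_{\max}\le R$. We use two kinds of weights. The momentum weights are

$$\theta(k)=\exp[r_0\min(\pm k_\nu,R)],\qquad \nu=1,2,3.$$

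The spatial weights are functions $0<\zeta\le1$ with $\zeta(x)/\zeta(y)\le(1+|x-y|)^2$. For these we write $w=\zeta^2$ and $N_w=\sum_iw(x_i)$. An expression such as $\Psi\psi$ is a Fock-space-valued function of $x$, and its norm includes the $L^2$ integral over $x$.

**Lemma 2.** There is a constant $C_1\ge1$ such that the following holds with $s_P=C_1P^{3/2}$. Let $Q=A^P$, $\varepsilon=\|A\|_{s_P}$, and $Q_\lambda=e^{\lambda N_w}Qe^{-\lambda N_w}$ with $|\lambda|\le1$. Then

(a) $\|Q\psi\|\le\varepsilon\|N\psi\|$;

(b) $\|\theta(p)[\Psi,Q]\psi\|\le C\varepsilon\|\theta(p)\Psi\psi\|$;

(c) $\|\zeta[\Psi,Q_\lambda]\psi\|\le C\varepsilon\|\zeta\Psi\psi\|$;

(d) $\|(1-\Pi_{R'})Q\Pi_R\psi\|\le C\varepsilon e^{-r_0(R'-R)}\|N^{1/2}\psi\|$ for $R'\ge R\ge0$.

**Equilibrium tails.—** The next estimate takes the place of the bounded local energy of a lattice model. Let $N_{>R}$ count the particles with $|k|_\infty>R$.

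**Lemma 3.** There is $\varepsilon_0>0$ with the following property. Let $Q=A^P$ be self-adjoint, with $\|A\|_{s_P}\le\varepsilon_0$. The case $Q=0$ is allowed. In the state $\rho\propto e^{-\beta(H+Q-\mu N)}$, for all cells $z$ and all $R\ge0$,

$$\langle e^{cn_z}\rangle\le C, \tag{11}$$

$$\langle N_{>R}\rangle\le C\mathcal Ve^{-r_0R}. \tag{12}$$

Together with the Pauli principle, these tails control the average of any symbol.

**Lemma 4.** In such a state, for $n\ge1$, $j\le n+1$ and $|\alpha|\le n$,

$$\Big|\Big\langle\int dX\,\Psi(X)^\dagger G(X)p^\alpha\Psi(X)\Big\rangle\Big|\le\mathcal V\,C^n\,n^{|\alpha|+2(j-1)}\,|G|. \tag{13}$$

## IV. RESULTS

**Absorption at high frequency.—** We begin with the quantity for which Ref. [7] obtained a power law.

**Theorem 1.** Under assumptions (i) and (ii), for all $L$, all $\beta_0\le\beta\le\infty$ and all $\Omega>0$,

$$\boxed{\ \frac1{\mathcal V}\int_{|\omega|\ge\Omega}\mathcal P(\omega)\,d\omega\ \le\ Ce^{-c\sqrt\Omega}.\ } \tag{14}$$

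*Proof.* Let $n\ge2$ be even. By (6), $M_{n-2}/2\pi$ is the average of an $n$-fold commutator $A$. Choose $s=n/r_0\ge n$. Lemma 4 gives $|\langle A\rangle|\le\mathcal VC^n\|A\|_s$, and Lemma 1 then gives

$$M_{n-2}\le\mathcal V\,(C_2n)^{2n} \tag{15}$$

for some constant $C_2$. This bound survives the limit $\beta\to\infty$ at fixed $L$. Since $\mathcal P\ge0$,

$$\int_{|\omega|\ge\Omega}\mathcal P\,d\omega\le\Omega^{2-n}M_{n-2}\le\mathcal V\,\Omega^2\big(C_2n/\sqrt\Omega\big)^{2n}.$$

Take the largest even $n\le\sqrt\Omega/(eC_2)$. The right-hand side is then at most $\mathcal V\Omega^2e^{-2n}$, which implies (14). If no such $n\ge2$ exists, $\Omega$ is bounded and $M_0\le C\mathcal V$ suffices. ∎

**Optimality of the exponent.—** The square root cannot be improved for any homogeneous gas in our class.

**Theorem 2.** Let $V=0$, let $u$ obey (i) and (ii), and let $\bar n=\langle N\rangle/\mathcal V>0$. The drive

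$$f(x)=\sigma^z\sum_{q=2\pi,4\pi,\dots}e^{-2q}\,e^{iq\,e_1\cdot x}$$

is analytic in the sense of (3). For $\Omega\ge C/\bar n^2$ it satisfies

$$\frac1{\mathcal V}\int_{|\omega|\ge\Omega}\mathcal P(\omega)\,d\omega\ \ge\ c\,\bar n\,e^{-6\sqrt\Omega}. \tag{16}$$

*Proof.* Analyticity follows from $q^me^{-q}\le m!$. Write $\mathbf q=qe_1$ and $F_q=\sum_i\sigma_i^ze^{i\mathbf q\cdot x_i}$. Momentum conservation gives $\mathcal P=\sum_qe^{-4q}\mathcal P_q$, where $\mathcal P_q$ is the power absorbed from $F_q$.

By the commutator rule (A1) of Appendix A, $\mathrm{ad}_H^mF_q$ has the symbol $\sigma_1^ze^{i\mathbf q\cdot x_1}S_m$. Here $S_m$ is spin independent, $S_0=1$, and

$$S_{m+1}=(q^2+2\mathbf q\cdot p_1)S_m+[H,S_m].$$

A commutator with $H$ raises the degree in $p$ by at most one. By induction, $S_m-(q^2+2\mathbf q\cdot p_1)^m$ has joint degree at most $2m-1$ in $q$ and $p$.

The final commutator with $F_q^\dagger$ produces the symbol

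$$\sum_l\sigma_l^z\sigma_1^z\,e^{i\mathbf q\cdot(x_1-x_l)}\big(S_m-S_m|_{p_l\to p_l-\mathbf q}\big).$$

For odd $m$, this is the one-body constant $2q^{2m}$ plus terms of degree at most $2m-1$ in $q$. Lemma 4 bounds the latter, because phase factors do not change $|G|$. The moments of $\mathcal P_q$ are therefore

$$M_{m-1}=4\pi\langle N\rangle q^{2m}+O(\mathcal Vq^{2m-1}),\qquad m=1,3,5.$$

It follows that $\int(\omega^2-q^4)^2\mathcal P_q\,d\omega\le C\mathcal Vq^9$. The weight of $\mathcal P_q$ in $|\omega|\le q^2/2$ is thus at most $C\mathcal Vq$. Comparison with $M_0$ shows that, for $q\ge C/\bar n$, a weight of at least $\langle N\rangle q^2$ lies in $|\omega|>q^2/2$. Keeping only the term with $\sqrt{2\Omega}\le q<\sqrt{2\Omega}+2\pi$ gives (16). ∎

**A cold prethermal state at finite amplitude.—** We now leave linear response and treat the exact evolution under (1).

**Theorem 3.** Under assumptions (i) and (ii), there is a constant $\Omega_0$ such that the following holds for $\Omega\ge\Omega_0$. There is a self-adjoint, number-conserving operator $H_*(t)$, of period $\tau=2\pi/\Omega$, with

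$$\pm\,[H_*(t)-H]\le C\,\Omega^{-2/5}N. \tag{17}$$

For $\beta_0\le\beta<\infty$, let $\rho_*(t)\propto e^{-\beta[H_*(t)-\mu N]}$, and let $\rho(t)$ be the exact evolution of $\rho_*(0)$. Then

$$\|\rho(t)-\rho_*(t)\|_1+\big|\mathrm{Tr}\,H[\rho(t)-\rho_*(t)]\big|\le C\beta\,\mathcal V^6(1+|t|)^3\,e^{-c\,\Omega^{2/5}}. \tag{18}$$

Suppose that $\beta$, $\mathcal V$ and $|t|$ are all below $\exp(c\,\Omega^{2/5}/20)$. After each period, the entire gas has then returned to its initial state and energy, up to an error $C\exp(-c\,\Omega^{2/5}/2)$.

The state is also cold. The proof shows that it obeys (11), so $\langle N\rangle\le C\mathcal V$. By (17) and the Gibbs variational principle, its grand potential, evaluated with the undriven $H$, exceeds the equilibrium value by at most $C\Omega^{-2/5}$ per unit volume.

*Proof. Step 1: the effective Hamiltonian.* Let $\mathcal U$ be the propagator. Let $H_m(t)$ be the term of degree $m+1$ in the Hamiltonian in the formal series $(i/\tau)\ln\mathcal U(t+\tau,t)$. Then $H_0=H$. The explicit form of the Magnus series [17], also used in Ref. [3], reads

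$$H_m(t)=\frac{1}{i^m\tau}\int_{[t,t+\tau]^{m+1}}c_m\,[H(t_m),[\dots,[H(t_1),H(t_0)]]]\,dt_0\cdots dt_m .$$

The real coefficient $c_m$ depends only on the ordering of the times, and $|c_m|\le1$.

Periodicity gives $\partial_t\,\mathcal U(t+\tau,t)=-i[H(t),\mathcal U(t+\tau,t)]$. The formal logarithm obeys the same equation. Order by order, on smooth wave functions,

$$\partial_tH_m=-i[H(t),H_{m-1}]. \tag{19}$$

In the innermost commutator we may replace $H(t_0)$ by $H(t_0)-H(t_1)$, which is a combination of $F$ and $F^\dagger$. Lemma 1 therefore applies. For $m\ge1$ and $s\ge m/r_0$, it gives

$$\|H_m\|_s,\quad \tau\|[H(t),H_{m-1}]\|_s\ \le\ (C_3ms/\Omega)^m. \tag{20}$$

The same bound holds for $\tau\|[T,H_{m-1}]\|_s$ when $m\ge2$.

Set $r_1=r_0/5$ and $P=\lceil3n/r_1\rceil$, and take the largest integer $n$ for which $C_3ns_P\le\Omega/e$. Both $n$ and $P$ are then of order $\Omega^{2/5}$. Define

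$$A=\sum_{m=1}^{n-1}H_m,\qquad H_*=H+A^P.$$

By (20), $\|A\|_{s_P}\le\sum_{m=1}^{n-1}\big(\tfrac{m}{en}\big)^m\le1/n$. Lemma 2(a) now gives (17). For $\Omega_0$ large enough, Lemma 3 applies to $\rho_*(t)$ at every $t$.

*Step 2: the remainder.* Write $\mathcal D=\partial_t+i[H(t),\cdot\,]$. By (19), the sum in $\mathcal D(H+A)$ telescopes to $Y=i[H(t),H_{n-1}]$. Put $A'=\partial_tA+i[T,A]$, and write $\delta O=O-O^P$ for any $O$ of the form (7). The cutoff commutes with $\partial_t$ and with $[T,\cdot\,]$, so

$$\mathcal R\equiv\mathcal DH_*=Y^P+\delta Y-\delta A'-i[U,\delta A]. \tag{21}$$

Equation (20) gives $\|Y\|_{s_P}\le C\Omega e^{-n}$. For $O=A,A',Y$ and $P'\ge P$, it also gives

$$\|O\|_{s_{P'}}\le C\Omega\,(P'/P)^{3n/2}\le C\Omega\,e^{r_1P'/2}. \tag{22}$$

We work at fixed $N\ge1$. For integer $R\ge0$, let $\pi_R=\Pi_R-\Pi_{R-1}$. The block $\pi_{R'}\,\delta O\,\pi_R$ vanishes unless $P'\equiv\max(R,R')$ exceeds $P$. In that case $O$ may be replaced by $O^{P'}$ inside the block. Lemma 2(a,d) and (22) then give

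$$\|\pi_{R'}\,\delta O\,\pi_R\|\le C\Omega N\,e^{r_1P'/2}\,e^{-r_0(P'-R)}.$$

Since $r_0(P'-R)+r_1R\ge r_1P'$, summing over the blocks yields

$$\|\delta O\,e^{-r_1k_{\max}}\|\le C\Omega N\sum_{P'>P}(2P'+1)e^{-r_1P'/2}\le C\Omega Ne^{-cP}. \tag{23}$$

Next, $\|U\|\le CN^2$. Conjugation by $e^{\pm r_1p_{i\nu}}$ shifts one coordinate by $\mp ir_1$, so by (3) the conjugated operator also has norm at most $CN^2$. Moreover,

$$e^{2r_1k_{\max}}\le\sum_{i,\nu,\pm}e^{\pm2r_1p_{i\nu}}\le6Ne^{2r_1k_{\max}}.$$

Hence $\|e^{r_1k_{\max}}Ue^{-r_1k_{\max}}\|\le CN^{5/2}$. Inserting these bounds and (23) in (21), and using Lemma 2(a) for $Y^P$, we obtain

$$\|\mathcal R\psi\|\le C\Omega e^{-cn}\|N^{7/2}e^{r_1k_{\max}}\psi\|.$$

In the state $\rho_*(t)$, Eq. (11) gives $\langle N^{14}\rangle\le C\mathcal V^{14}$. The probability that $k_{\max}>R$ is at most $\langle N_{>R}\rangle$, so (12) gives $\langle e^{4r_1k_{\max}}\rangle\le C\mathcal V$. By the Cauchy–Schwarz inequality,

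$$\langle\mathcal R^2\rangle^{1/2}\le C\mathcal V^4e^{-c\,\Omega^{2/5}}. \tag{24}$$

*Step 3: the state.* Let $\xi=\rho^{1/2}$ and $\xi_*=\rho_*^{1/2}$, and let $\xi_a$ be the eigenvalues of $\xi_*$. The logarithm of the partition function has time derivative $-\beta\langle\partial_tH_*\rangle=-\beta\langle\mathcal R\rangle$. Since $\mathcal D$ is a derivation, Duhamel's formula gives, in the eigenbasis of $H_*$ and $N$,

$$(\mathcal D\xi_*)_{ab}=-\frac\beta2\,(\mathcal R-\langle\mathcal R\rangle)_{ab}\int_0^1\xi_a^{\,y}\xi_b^{\,1-y}dy .$$

The square of the integral is at most $(\xi_a^2+\xi_b^2)/2$. In Hilbert–Schmidt norm, therefore, $\|\mathcal D\xi_*\|_2\le\frac\beta2\langle\mathcal R^2\rangle^{1/2}$. Because $\mathcal D\xi=0$ and the evolution is unitary,

$$\|\xi(t)-\xi_*(t)\|_2\le C\beta\,\mathcal V^4|t|\,e^{-c\,\Omega^{2/5}}. \tag{25}$$

The trace norm in (18) is at most twice this.

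*Step 4: the energy.* By (4), we can choose $C_0$ such that

$$H'\equiv H+C_0N\ \ge\ T+\tfrac12a_1\sum_zn_z^2+N. \tag{26}$$

The commutator $[H',H(t)]$ is a one-body operator of first order in $p$. A normalized $N$-particle solution therefore obeys

$$\big|\partial_t\|H'\psi_t\|\big|\le\|[H',H(t)]\psi_t\|\le C\sqrt N\,\|H'\psi_t\|^{1/2}.$$

Integration gives $\|H'\psi_t\|\le2\|H'\psi_0\|+CNt^2$.

Since $T\le3Nk_{\max}^2$, Lemma 3 gives $\|H'\xi_*\|_2\le C\mathcal V^2$. Thus $\|H\xi\|_2+\|H\xi_*\|_2\le C\mathcal V^2(1+t^2)$. The energy difference in (18) is at most the product of this bound and (25). ∎

**Arbitrary initial states.—** A weaker bound needs no special preparation and holds in every volume. In particular, it covers a drive that is switched on suddenly.

**Proposition 4.** For $\Omega$ larger than a constant, for $|t|\le\Omega$, and for any initial state with $\langle H'\rangle_0<\infty$,

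$$|\langle H\rangle_t-\langle H\rangle_0|\le C\,\frac{1+|t|}{\Omega}\,\langle H'\rangle_0. \tag{27}$$

*Proof.* Equation (19) gives $\mathcal D(H'+H_1)=i[H(t),H_1]$. By the rule (A1), both $H_1$ and this commutator consist of one-body terms of order at most two in $p$ and two-body terms of order zero. By Lemma 1, their coefficients and the derivatives of these are $O(1/\Omega)$ in the norm (8).

As quadratic forms, the one-body terms are bounded by $C(T+N)/\Omega$, and the two-body terms by $C\sum_zn_z^2/\Omega$. By (26), both operators therefore lie between $\pm CH'/\Omega$. Grönwall's inequality for $\langle H'+H_1\rangle_t$ gives (27). ∎

## V. DISCUSSION

We have shown that bounded local energy is not needed for heating to be suppressed faster than any power of the frequency. For a continuum Fermi gas, analyticity and superstability are enough. This gives a sufficient condition for the cold prethermal states sought in Ref. [7].

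The square root has a simple heuristic interpretation. On a lattice, a quantum $\Omega$ must be shared among a number of particles proportional to $\Omega$. In the continuum, one or two particles can absorb it by acquiring a momentum of order $\sqrt\Omega$. An analytic potential supplies such a momentum with an amplitude that is exponentially small in $\sqrt\Omega$. Theorem 1 shows that no many-body process changes this exponent.

The theorems are consistent with the power laws of Refs. [7,8]. Those apply between the Fermi energy and the energy at which the range of the potential is resolved. Our constants depend on $u$, and they must deteriorate in the zero-range limit. The $^{40}$K experiment of Ref. [7] lies inside the power-law window, so our bounds do not sharpen the numerical estimate for that experiment. They determine what replaces the power law at higher frequency. Potentials with a singular core are not covered.

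Theorem 2 establishes optimality within the class of analytic drives, and particular drives may heat more slowly. Theorem 3 concerns a dressed initial state in a finite, though stretched-exponentially large, volume. We have not shown that its exponent $2/5$ is optimal. That value arises because Lemma 2 allows the local density to reach the Pauli limit $P^3$. Removing the volume restriction would probably require a three-dimensional propagation bound, beyond the one-dimensional result of Ref. [11].

## APPENDIX A: GROWTH OF NESTED COMMUTATORS

We prove Lemma 1. Let $\mathcal X$ be one of the allowed operators, and let $v$ be its one-body potential. Terms of $\mathcal X$ that act on none of the particles of $A_j$ commute with it. The contribution of $A_j$ to the symbol of $[\mathcal X,A]$ is therefore

$$\sum_{l\le j}[p_l^2+v(x_l),A_j]+\sum_{l<l'\le j}[u(x_l-x_{l'}),A_j]+\sum_{l\le j}[u(x_l-x_{j+1}),A_j], \tag{A1}$$

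where terms absent from $\mathcal X$ are omitted. The last sum is a $(j+1)$-body symbol. Each commutator raises $j$ and $|\alpha|$ by at most one.

Let $\Delta=r_0/n$, $r_0\le r\le2r_0-\Delta$, and $j,|\alpha|\le n$. We claim that

$$\|[\mathcal X,A]\|_{r,s}\le Cns\,\|A\|_{r+\Delta,s}. \tag{A2}$$

Since $\|X_0\|_{2r_0,s}\le C$, applying (A2) $n$ times proves the lemma.

*Kinetic term.* We have $[p_l^2,G]=-2i\nabla_lG\cdot p_l-\nabla_l^2G$. In the norm (9), summing over all $3j$ first derivatives amounts to differentiating in $r$. The kinetic term thus has norm at most $(2s\partial_r+\partial_r^2)\|A\|_{r,s}$. The norm is a power series in $r$ with nonnegative coefficients, so this is at most $(2s/\Delta+2/\Delta^2)\|A\|_{r+\Delta,s}$. As $1/\Delta\le s$, the prefactor is at most $4ns/r_0$.

*Potentials among existing particles.* For a multiplication operator $\phi$,

$$p^\alpha\phi=\sum_{\gamma\le\alpha}\binom\alpha\gamma\big[(-i\partial)^\gamma\phi\big]p^{\alpha-\gamma},\qquad\binom\alpha\gamma\le\frac{\alpha^\gamma}{\gamma!}.$$

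Each momentum removed lowers the weight in (9) by a factor $s$. By the Leibniz rule, the norm of $Gp^\alpha\phi$ is therefore at most that of $Gp^\alpha$ times

$$\sum_\gamma\sup\|\partial^\gamma\phi\|\prod_l\frac{(r+|\alpha_l|/s)^{|\gamma_l|}}{\gamma_l!}.$$

We have $|\alpha|/s\le r_0$. For $\phi=v(x_l)$ or $\phi=u(x_l-x_{l'})$, the radii involved add up to at most $5r_0=\ell/2$. By (3), the factor is then at most $C$. The same bound holds for $\phi Gp^\alpha$. There are at most $n^2\le ns$ such potentials.

*A new particle.* Define

$$h(y)=\sum_\gamma \frac{y^{|\gamma|}}{\gamma!}\,\big|(\partial^\gamma u)(x_1-x_2)\big|,$$

using the norm (8). By (3), $h'(y)\le C$ for $y\le\ell/2$. The norm (8) is submultiplicative when a new particle is attached to an existing one.

Because $u$ is spin independent, the term in which no momentum acts on $u$ cancels in the commutator. Including the weight $s^2$ of the new particle, the last sum in (A1) multiplies the norm by at most

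$$s^2\sum_l\big[h(2r+|\alpha_l|/s)-h(2r)\big]\le Cs|\alpha|\le Cns.$$

This proves (A2). ∎

## APPENDIX B: OPERATORS WITH A MOMENTUM CUTOFF

We prove Lemma 2. The norm of a smeared fermion field is the $L^2$ norm of its test function. A field restricted to $|k|_\infty\le R$, with $R\ge1$, therefore obeys the Pauli bound

$$\|p^\gamma\Psi(x)\|\le CR^{|\gamma|+3/2}. \tag{B1}$$

Contracting $\Psi(x)$ with each creation operator in $Q$ gives

$$[\Psi,Q]=\sum_{j,\alpha}\sum_{l=1}^j\chi_P\,B_{j\alpha l}(x)\,p^{\alpha_l}\chi_P\Psi . \tag{B2}$$

Here $B_{j\alpha l}(x)$ is the operator that remains when the two fields of particle $l$ are removed, $x_l$ is set to $x$, and the other positions are integrated. By (B1) and (8),

$$\|\partial^\gamma B_{j\alpha l}(x)\|\le(2P)^{|\alpha|-|\alpha_l|}(CP^3)^{j-1}\,|\partial_{x_l}^\gamma A_{j\alpha}|. \tag{B3}$$

We choose $C_1$ so large that $j\,(4P)^{|\alpha|}(e^2CP^3)^{j-1}\le s_P^{|\alpha|+2(j-1)}$ for all $j$ and $\alpha$.

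(a) We have $Q=\sum_{j,\alpha}\int dx\,(\chi_P\Psi)^\dagger B_{j\alpha1}\,p^{\alpha_1}\chi_P\Psi$. Hence $|(\phi,Q\psi)|\le\varepsilon\|N^{1/2}\phi\|\,\|N^{1/2}\psi\|$. The claim follows because $Q$ conserves $N$.

(b) Take $\theta=e^{r_0\min(k_1,R)}$; the other cases are the same. Let $B(x)$ be an operator-valued function with

$$\sum_\gamma\frac{r_0^{|\gamma|}}{\gamma!}\sup_x\|\partial^\gamma B(x)\|\le b.$$

Then both $B$ and $e^{r_0p_1}Be^{-r_0p_1}=B(x-ir_0e_1)$ have norm at most $b$, where $p_1$ is the first component of $p$. Split a function $\Phi$ into its parts $\Phi_<$ and $\Phi_>$, with $k_1\le R$ and $k_1>R$. We find

$$\|\theta B\Phi\|\le\|e^{r_0p_1}B\Phi_<\|+e^{r_0R}\|B\Phi_>\|\le2b\,\|\theta\Phi\|. \tag{B4}$$

The weight $\theta$ commutes with $\chi_P$ and $p^{\alpha_l}$. Applying (B4) to each term of (B2) proves (b).

(c) In $Q_\lambda$, every test function is multiplied by $e^{\pm\lambda w}$. This costs a factor $e^{2(j-1)}$ in (B3), and a bounded multiplication operator at each end of (B2).

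The operator $p^\gamma\chi_P$ is a convolution. Its kernel is the periodization of $P^{3+|\gamma|}\varphi_\gamma(Px)$, where $\varphi_\gamma$ is the inverse Fourier transform of $k^\gamma\chi(k)$. The derivatives of $k^\gamma\chi$ up to sixth order are bounded by $C4^{|\gamma|}$. Hence $\int(1+|x|)^2|\varphi_\gamma|\,dx\le C4^{|\gamma|}$, and Young's inequality gives

$$\|\zeta\, p^\gamma\chi_P\,\zeta^{-1}\|\le C(4P)^{|\gamma|}.$$

Since $\zeta$ commutes with $B_{j\alpha l}(x)$, part (c) follows.

(d) Let $c_k$ be the Fourier modes of $\Psi$, with the spin included in the label. We have $1-\Pi_{R'}\le N_{>R'}$. For $|k|_\infty>R'$, we also have $c_kQ\Pi_R=[c_k,Q]\Pi_R$. Using (b) with threshold $R'$,

$$\sum_{k_1>R'}\|[c_k,Q]\Pi_R\psi\|^2\le C\varepsilon^2e^{-2r_0R'}\|\theta\Psi\Pi_R\psi\|^2\le C\varepsilon^2e^{-2r_0(R'-R)}\|N^{1/2}\psi\|^2 .$$

Summing over the six directions proves (d). ∎

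## APPENDIX C: DENSITY AND MOMENTUM TAILS

We prove Lemma 3. Put $K=H+Q-\mu N$ and $\varepsilon=\|A\|_{s_P}$. For an operator $O$ and any real $E$,

$$\langle O^\dagger[O,K]\rangle\le E\,\langle O^\dagger O\rangle+\beta^{-1}e^{-\beta E}\langle OO^\dagger\rangle. \tag{C1}$$

This is a form of the energy–entropy balance inequality [16]. To check it, write the left-hand side as $\sum_{a,b}\rho_a|O_{ba}|^2(K_a-K_b)$. Then use $y\le E+\beta^{-1}e^{\beta(y-E)}$ and $\rho_ae^{\beta(K_a-K_b)}=\rho_b$.

We also need the equation of motion

$$[\Psi(x),K]=\big(p^2+V-\mu+W(x)\big)\Psi(x)+[\Psi(x),Q],\qquad W(x)=\sum_iu(x-x_i). \tag{C2}$$

**Local superstability.—** Fix a point $x_0$ and a parameter $0<\kappa\le1$. Let $\zeta=(1+\kappa d)^{-2}$ and $w=\zeta^2$, where

$$d(x)=\Big[1+\frac{L^2}{\pi^2}\sum_{\nu=1}^3\sin^2\frac{\pi(x-x_0)_\nu}{L}\Big]^{1/2}.$$

The function $d$ is smooth, 1-Lipschitz, and comparable to $1+|x-x_0|$. Therefore $\zeta(x)/\zeta(y)\le(1+\kappa|x-y|)^2$, $|\nabla\zeta|\le2\zeta$, and

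$$|w(x)-w(y)|\le2\kappa(1+|x-y|)^2\zeta(x)\zeta(y).$$

Write $w_i=w(x_i)$ and $u_{ij}=u(x_i-x_j)$, and let $w_z$ be the minimum of $w$ on the cell $z$. By symmetry,

$$\sum_{i\ne j}w_iu_{ij}=\sum_{i\ne j}\min(w_i,w_j)u_{ij}+\frac12\sum_{i\ne j}|w_i-w_j|u_{ij}.$$

Apply (4) to the particles with $w_i>y$, and integrate over $y>0$. This shows that the first sum is at least $a_1\sum_zw_zn_z^2-a_2N_w$. By (3), the modulus of the second term is at most

$$\kappa J\sum_{i,j}\frac{\zeta(x_i)\zeta(x_j)}{(1+|x_i-x_j|)^4}\le C\kappa\sum_zw_zn_z^2,$$

with $C$ independent of $\kappa$.

Fix $\kappa$ so that $C\kappa\le a_1/2$. Then $\int w\le C$ uniformly in $L$, and the Cauchy–Schwarz inequality gives $N_w^2\le C\sum_zw_zn_z^2$. For some $c_0>0$, we conclude that

$$\sum_{i\ne j}w_iu_{ij}\ge c_0N_w^2-a_2N_w. \tag{C3}$$

**Density tail.—** For $0\le\lambda\le1$, let $g=e^{\lambda N_w}$ and $\langle\,\cdot\,\rangle_\lambda=\langle g\cdot g\rangle/\langle g^2\rangle$. We apply (C1) with $E=k^2$ to each spin component of

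$$O_k=\mathcal V^{-1/2}\int dx\,e^{-ik\cdot x}\zeta(x)\Psi(x)\,g .$$

The relation $\Psi(x)g=e^{\lambda w(x)}g\Psi(x)$ and the anticommutation relations give $O_kO_k^\dagger\le Cg^2/\mathcal V$. Also, $\beta^{-1}\mathcal V^{-1}\sum_ke^{-\beta k^2}\le C$. Summing over $k$ yields

$$\frac{1}{\langle g^2\rangle}\int dx\,w\,\big\langle g\Psi^\dagger[\Psi g,K]\big\rangle\le\langle T_w\rangle_\lambda+C,\qquad T_w=\sum_i\zeta(x_i)p_i^2\zeta(x_i). \tag{C4}$$

The left-hand side is real, and we now bound it from below.

Consider first $K_0=H-\mu N$, for which $[\Psi g,K_0]=[\Psi,K_0]g-\Psi[T,g]$. With Re denoting the Hermitian part, we have

$$\mathrm{Re}(wp^2)=\zeta p^2\zeta-|\nabla\zeta|^2,$$

$$\mathrm{Re}\big(gN_w[T,g]\big)=\sum_i\nabla_i(gN_w)\cdot\nabla_ig\le16\lambda(1+\lambda N_w)N_w\,g^2.$$

By (C2) and (C3), the contribution of $K_0$ to the left-hand side of (C4) is at least

$$\langle T_w\rangle_\lambda+(c_0-16\lambda^2)\langle N_w^2\rangle_\lambda-C\langle N_w\rangle_\lambda .$$

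For $Q$ we use the identity

$$[\Psi g,Q]=[\Psi,Q_\lambda]\,g+(Q_\lambda-Q)\Psi g .$$

By Lemma 2(c), the first term contributes at most $C\varepsilon\langle N_w\rangle_\lambda$ in modulus. For the second, note that

$$\partial_\lambda Q_\lambda=[N_w,Q_\lambda]=\int dx\,w\,\big(\Psi^\dagger[\Psi,Q_\lambda]-[\Psi,Q_{-\lambda}]^\dagger\Psi\big).$$

Lemma 2(c) and integration in $\lambda$ give $|(\phi,(Q_\lambda-Q)\phi)|\le C\varepsilon(\phi,N_w\phi)$ for every $\phi$. Since $\int dx\,w\,\Psi^\dagger N_w\Psi\le N_w^2$, the second term contributes at most $C\varepsilon\langle N_w^2\rangle_\lambda$ in modulus.

The kinetic terms cancel in (C4). For $\varepsilon\le1$, what remains is

$$(c_0-16\lambda^2-C\varepsilon)\langle N_w^2\rangle_\lambda\le C\langle N_w\rangle_\lambda+C.$$

Choose $\lambda_0,\varepsilon_0\in(0,1]$ so that the bracket is at least $c_0/2$ for $\lambda\le\lambda_0$ and $\varepsilon\le\varepsilon_0$. Since $\langle N_w\rangle_\lambda^2\le\langle N_w^2\rangle_\lambda$, we get $\langle N_w\rangle_\lambda\le C$. We now integrate in $\lambda$, as in Herbst's argument for concentration of measure:

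$$\ln\langle e^{2\lambda_0N_w}\rangle=2\int_0^{\lambda_0}\langle N_w\rangle_\lambda\,d\lambda\le C.$$

The cell containing $x_0$ has $n_z\le CN_w$. This proves (11).

**Momentum tail.—** Let $\Phi(x)=\Psi(x)\rho^{1/2}$, a function with values in the Hilbert–Schmidt operators. Its Fourier coefficients satisfy $\|\Phi_k\|^2=\langle c_k^\dagger c_k\rangle$. By (C2), $[\Psi,K]\rho^{1/2}=p^2\Phi+\Xi$, where

$$\Xi=(V-\mu+W)\Phi+[\Psi,Q]\rho^{1/2}.$$

Equation (C1), with $O=c_k$ and $E=k^2/2$, gives

$$\tfrac12k^2\|\Phi_k\|^2\le\|\Phi_k\|\,\|\Xi_k\|+\beta_0^{-1}e^{-\beta_0k^2/2}.$$

For $|k|\ge1$, it follows that

$$\|\Phi_k\|^2\le4|k|^{-4}\|\Xi_k\|^2+Ce^{-\beta_0k^2/2}. \tag{C5}$$

Take $R\ge2$ and $\theta=e^{r_0\min(k_1,R)}$. For $k_1\le R/2$ we use $\theta^2\le e^{r_0R}$ and $\langle N\rangle\le C\mathcal V$. For $k_1>R/2$ we use (C5). The result is

$$\|\theta\Phi\|^2\le C\mathcal Ve^{r_0R}+64R^{-4}\|\theta\Xi\|^2. \tag{C6}$$

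Split $W=W_<+W_>$, where $W_<$ is generated by the particles in cells with $n_z\le R^{3/2}$. This condition does not involve $x$, so

$$\|\partial^\gamma W_<(x)\|\le CR^{3/2}\gamma!\,\ell^{-|\gamma|}.$$

By (B4) and Lemma 2(b), all terms of $\Xi$ other than $W_>\Phi$ contribute at most $CR^{3/2}\|\theta\Phi\|$ to $\|\theta\Xi\|$.

For the remaining term, the Cauchy–Schwarz inequality, (3) and (11) give

$$\|W_>\Phi\|^2\le C\sum_{z,z'}\frac{\big\langle n_z\,n_{z'}^2\,\mathbf 1(n_{z'}>R^{3/2})\big\rangle}{(1+|z-z'|)^6}\le C\mathcal Ve^{-cR^{3/2}}.$$

Since $\theta\le e^{r_0R}$, this implies $\|\theta W_>\Phi\|^2\le C\mathcal V$. Equation (C6) becomes

$$\|\theta\Phi\|^2\le C\mathcal Ve^{r_0R}+CR^{-1}\|\theta\Phi\|^2 .$$

The left-hand side is finite because $\theta$ is bounded. For $R$ above a constant we can absorb the last term, and we obtain

$$\sum_{k_1>R}\langle c_k^\dagger c_k\rangle\le e^{-2r_0R}\|\theta\Phi\|^2\le C\mathcal Ve^{-r_0R}.$$

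Summing over the six directions proves (12) for large $R$. For bounded $R$, it follows from $\langle N\rangle\le C\mathcal V$. ∎

## APPENDIX D: THERMAL AVERAGES OF SYMBOLS

We prove Lemma 4. Let $\Phi(X)=\Psi(X)\rho^{1/2}$. The left-hand side of (13) is at most

$$\sum_Z\sup_Z\|G\|\ \|\Phi\|_{L^2(Z)}\,\|p^\alpha\Phi\|_{L^2(Z)}, \tag{D1}$$

where $Z=z_1\times\dots\times z_j$ runs over products of cells. We bound the first $L^2$ norm with the density tail, and the second with the momentum tail and the Pauli bound.

By Hölder's inequality and (11),

$$\|\Phi\|_{L^2(Z)}\le\langle n_{z_1}\cdots n_{z_j}\rangle^{1/2}\le(Cj)^{j/2}\le C^nn^{(j-1)/2}. \tag{D2}$$

Divide momentum space into shells $R-1<|k|_\infty\le R$, with $R=1,2,\dots$, and include $k=0$ in the first shell. Let $\Psi_R$ be the field restricted to shell $R$. Decompose $\Phi=\sum_{R,l}\Phi^{R,l}$, where $R$ is the outermost shell reached by the $j$ momenta and $l$ is the first particle in that shell.

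Each $\Phi^{R,l}$ is a product of fields restricted to $|k|_\infty\le R$, acting on $\rho^{1/2}$. Anticommute the $l$th field until it stands next to $\rho^{1/2}$, and bound the others by (B1). This gives

$$\|p^\alpha\Phi^{R,l}\|_{L^2(Z)}\le C^jR^{|\alpha|-|\alpha_l|+3(j-1)/2}\,\|p^{\alpha_l}\Psi_R\,\rho^{1/2}\|_{L^2(z_l)}.$$

The right-hand side depends only on the cell $z_l$. In (D1), the sum of $\sup_Z\|G\|$ over the other cells is at most $|G|$. For the sum over $z_l$, the Cauchy–Schwarz inequality and (12) give

$$\sum_{z_l}\|p^{\alpha_l}\Psi_R\,\rho^{1/2}\|_{L^2(z_l)}\le C\mathcal VR^{|\alpha_l|}e^{-r_0R/2}.$$

Finally, $b=|\alpha|+3(j-1)/2$ is at most $5n/2$, so $\sum_RR^be^{-r_0R/2}\le C^nn^b$. Multiplying by (D2) and by the $j$ choices of $l$ gives (13). ∎
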